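\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}

\title[Measurable rigidity without recognizability]{Measurable rigidity of constant-shape substitutions without recognizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Host and Parreau, Cabezas proved that a measurable factor map between two constant-shape substitutive subshifts with the same expansion matrix $L$ and the same support, the second substitution being reduced, is up to a shift a sliding block code of explicit radius that intertwines powers of the substitutions. We give a short, self-contained proof. It does not use recognizability, and it needs neither aperiodicity nor equal supports. Our radius is at most the published one when $\|L^{-1}\|\le 1/2$, which always holds for a power of the substitutions. An example shows that the published radius can fail without this condition.
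\end{abstract}

\maketitle

\section{Introduction}

This article concerns \emph{measurable factor maps} between subshifts generated by \emph{constant-shape substitutions}, the $\Z^d$ counterparts of constant-length substitutions. Such a map is only required to be measurable and to commute with the shift. If the target substitution is \emph{reduced}, meaning that the iterated images of distinct letters always differ on a definite proportion of their support, then the map is forced to be continuous.

For $d=1$ this rigidity was discovered by B.~Host and F.~Parreau \cite{HP}. C.~Cabezas \cite[Theorem 4.1]{Cab} established it in all dimensions and derived consequences for coalescence and for automorphism groups. For maps that are assumed continuous, related finiteness and decidability results hold without reducedness. They are due to V.~Salo and I.~T\"orm\"a \cite{ST} and to F.~Durand and J.~Leroy \cite{DL} in dimension one, and to C.~Cabezas and J.~Leroy \cite{CL} in higher dimensions. These three works do not treat measurable maps.

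The proof in \cite{Cab}, which follows \cite{HP}, attaches to a factor map $\phi$ a sequence of renormalized factor maps $\phi_n$. It has three ingredients.
\begin{enumerate}
\item[(a)] The recognizability of aperiodic substitutions, which goes back to B.~Moss\'e \cite{Mosse} and B.~Solomyak \cite{Sol}. It serves to define $\phi_n$. Its proof in \cite[Sections 3.1 and 3.2]{Cab} goes through a repetitivity estimate and a repulsion property.
\item[(b)] A discreteness lemma: two measurable factor maps that are close in measure are equal \cite[Lemma 4.5]{Cab}. This uses recognizability again.
\item[(c)] An approximation lemma: the distance $\varepsilon_n$ from $\phi_n$ to a fixed finite set of sliding block codes tends to $0$ \cite[Lemma 4.6]{Cab}.
\end{enumerate}

We remove (a) and (b). Ergodicity is enough to define $\phi_n$ (Lemma~\ref{lem:ren}). The triangle inequality then shows that $\varepsilon_n$ is eventually \emph{nondecreasing}, so by (c) it is eventually zero (Lemma~\ref{lem:exact}). This monotonicity is the new idea. The renormalization, the statement (c) and the final periodicity argument come from \cite{HP,Cab}, although we shorten the proof of (c). The resulting Theorem~\ref{thm:main} holds without aperiodicity and allows different supports. The second point gives the version for homomorphisms by a change of coordinates (Corollary~\ref{cor:hom}).

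One constant in \cite[Theorem 4.1]{Cab} has to be corrected. Let $L$ be the expansion matrix, $F$ the support and $\theta=\|L^{-1}\|$. The radius stated there and the one we obtain are, respectively,
\begin{equation}\label{eq:radii}
r_0=\|F\|\Bigl(1+\theta\Bigl(2+\frac1{1-\theta}\Bigr)\Bigr)
\qquad\text{and}\qquad
r_1=\frac{3\theta\|F\|}{1-\theta}.
\end{equation}
We have $r_1\le r_0$ exactly when $\theta\le1/2$. This covers $d=1$, all diagonal matrices, and a suitable power of any substitution. For $\theta>1/2$ the statement with $r_0$ is false in general (Proposition~\ref{prop:example}).

Section~\ref{sec:setting} fixes the notation and recalls the classical facts we need. Section~\ref{sec:main} contains the whole proof of the theorem. Section~\ref{sec:radius} is devoted to the counterexample and is not used elsewhere.

\section{Setting and basic notions}\label{sec:setting}

\subsection{Subshifts and factor maps}
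Norms are Euclidean, balls $B(0,r)$ are closed, and $\|K\|=\max_{k\in K}\|k\|$ for a compact set $K$. For a finite alphabet $\A$, the shift acts on $\A^{\Z^d}$ by $(S^kx)_m=x_{k+m}$. A subshift is \emph{aperiodic} if none of its points has a nonzero period.

Let $X$ be a subshift and $C\subseteq\Z^d$ a finite set. A map $\psi:X\to\B^{\Z^d}$ is a \emph{sliding block code with window $C$} if it commutes with the shift and $\psi(x)_0$ depends only on $x|_C$. It has \emph{radius} $r$ if one can take $C\subseteq B(0,r)$. A \emph{measurable factor map} between uniquely ergodic subshifts is a measure-preserving map that is defined on an invariant set of full measure and commutes with the shift.

\subsection{Constant-shape substitutions}
Let $L$ be an integer $d\times d$ matrix with $\theta=\|L^{-1}\|<1$, and let $F\ni0$ be a fundamental domain of $L\Z^d$ in $\Z^d$. A \emph{constant-shape substitution} with \emph{expansion matrix} $L$ and \emph{support} $F$ is a map $\zeta:\A\to\A^F$. It acts on configurations by $\zeta(x)_{Lk+f}=\zeta(x_k)_f$, so that
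\[
\zeta S^k=S^{Lk}\zeta .
\]
Its power $\zeta^n$ has matrix $L^n$ and support $F_n=F+LF+\dots+L^{n-1}F$, and we put $F_0=\{0\}$. As in \cite{Cab}, the supports $(F_n)$ are always assumed to form a F\o lner sequence. The \emph{digit tile} is the compact set $T=\{\sum_{i\ge1}L^{-i}f_i: f_i\in F\}$. It contains every $L^{-n}F_n$, and $\|T\|\le\theta\|F\|/(1-\theta)$.

The \emph{language} of $\zeta$ consists of the patterns that occur in some $\zeta^n(a)$. The subshift $X_\zeta$ is the set of configurations whose finite patterns all lie in the language. Clearly $\zeta(X_\zeta)\subseteq X_\zeta$. We call $\zeta$ \emph{primitive} if, for some $n$, every letter occurs in every $\zeta^n(a)$. In that case all powers of $\zeta$ have the same language.

For two patterns or configurations defined on $F_n$, put
\[
d_n(y,y')=\frac{|\{f\in F_n: y_f\ne y'_f\}|}{|F_n|}.
\]
We call $\zeta$ \emph{reduced} if there is $\eta>0$ such that $d_n(\zeta^n(a),\zeta^n(b))\ge\eta$ for all $n\geq 1$ and all letters $a\ne b$. A reduced substitution is injective on letters, and hence on configurations.

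The next fact is classical (see \cite{Q,LMS}) and is already implicit in the statement of the theorem. We recall its proof to show that it involves no recognizability.

\begin{proposition}\label{prop:strict}
If $\zeta$ is primitive, then $X_\zeta$ is nonempty, minimal and uniquely ergodic, and every pattern of the language occurs in it.
\end{proposition}

\begin{proof}
The sets $F_n$ contain arbitrarily large balls, so $X_\zeta\neq\emptyset$. A pattern of the language occurs in $\zeta^m(a)$ for all $a$ and all large $m$. Hence, for each $n$, the closed set $\bigcup_kS^k\zeta^n(\A^{\Z^d})$ contains $X_\zeta$; that is, every point of $X_\zeta$ can be cut into patterns $\zeta^n(a)$. So every pattern of the language occurs in every point, and $X_\zeta$ is minimal.

Fix a pattern $w$ with support $P\ni0$. Suppose it occurs $N_n(b)|F_n|$ times inside $\zeta^n(b)$, and let $\delta_n$ be the proportion of $f\in F_n$ with $f+P\not\subseteq F_n$. By the Perron--Frobenius theorem, the proportion of the letter $b$ in $\zeta^m(a)$ tends to a limit $v_b$ independent of $a$. Cut $x\in X_\zeta$ into patterns $\zeta^{n+m}(a)$, cut these into patterns $\zeta^n(b)$, and let $m\to\infty$. The lower and upper frequencies of $w$ in $x$ then lie in $\sum_bv_bN_n(b)+[0,\delta_n]$. Since $\delta_n\to0$, the frequency of $w$ exists and does not depend on $x$. This gives unique ergodicity.
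\end{proof}

Let $\mu_\zeta$ be the invariant probability measure. It is ergodic and has full support. For every fundamental domain $K$ of $L^n\Z^d$ we have
\begin{equation}\label{eq:cover}
X_\zeta=\bigcup_{k\in K}S^k\zeta^n(X_\zeta),
\qquad
\mu_\zeta=\frac1{|K|}\sum_{k\in K}(S^k\zeta^n)_*\mu_\zeta .
\end{equation}
Indeed, each term depends only on $k$ modulo $L^n\Z^d$. The right-hand sides are therefore a nonempty closed invariant subset of $X_\zeta$ and an invariant probability measure on $X_\zeta$. We do not claim that the union is disjoint.

\section{Measurable morphisms between substitutive subshifts}\label{sec:main}

\subsection{Measurable factor maps are continuous}

\begin{theorem}\label{thm:main}
Let $\zeta_1,\zeta_2$ be primitive constant-shape substitutions on alphabets $\A,\B$, with the same expansion matrix $L$, supports $E,F$ and digit tiles $T_1,T_2$. Assume that $\zeta_2$ is reduced. For every measurable factor map $\phi:X_{\zeta_1}\to X_{\zeta_2}$ there is $j\in\Z^d$ such that $S^j\phi$ agrees almost everywhere with a continuous factor map $\psi:X_{\zeta_1}\to X_{\zeta_2}$ having the following properties.
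\begin{enumerate}
\item The map $\psi$ is a sliding block code with window $C=(T_2+T_2-T_1)\cap\Z^d$. In particular, if $E=F$, it has radius $r_1=3\theta\|F\|/(1-\theta)$.
\item There are $n>0$ and $p\in F_n$ such that $S^p\psi\zeta_1^n=\zeta_2^n\psi$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 4.1 of \cite{Cab} is the case where $E=F$ and both substitutions are aperiodic, with the radius $r_0$ of \eqref{eq:radii}. Since
\[
r_0-r_1=\|F\|\,\frac{(1+\theta)(1-2\theta)}{1-\theta},
\]
we recover that statement exactly when $\theta\le1/2$. We also recover it for every $L$ if one may first replace the substitutions by powers, as is often done in \cite{Cab}. The value $r_0$ is taken there from \cite[Proposition 2.12]{Cab}, but the estimate in that proposition gives $r_1$ plus a nonnegative term.
\end{remark}

Write $X=X_{\zeta_1}$, $Y=X_{\zeta_2}$ and $\mu=\mu_{\zeta_1}$. The distances $d_n$ and the constant $\eta$ refer to $\zeta_2$. We identify maps on $X$ that agree $\mu$-almost everywhere. By \eqref{eq:cover}, preimages of null sets under $\zeta_1$ are null, so such maps can be composed with $\zeta_1$. For measurable $u,v:X\to\B^{\Z^d}$, define the pseudometrics
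\[
D_n(u,v)=\int d_n(u(x),v(x))\,d\mu(x),\qquad n\ge0 .
\]
If $\phi,\chi:X\to\B^{\Z^d}$ commute with the shift, then $D_0(\phi,\chi)=\mu\{x:\phi(x)_0\ne\chi(x)_0\}$ vanishes only when $\phi=\chi$. Moreover, for all $n\ge1$ and $p\in\Z^d$,
\begin{gather}
D_n(S^p\phi\zeta_1^n,\,S^p\chi\zeta_1^n)=D_0(\phi,\chi),\label{eq:A}\\
\eta\,D_0(\phi,\chi)\le D_n(\zeta_2^n\phi,\,\zeta_2^n\chi)\le D_0(\phi,\chi).\label{eq:B}
\end{gather}
The equality follows from \eqref{eq:cover} with $K=p+F_n$, because $(S^p\phi\zeta_1^nx)_f=\phi(S^{p+f}\zeta_1^nx)_0$. The inequalities hold because $\zeta_2^n(y)|_{F_n}=\zeta_2^n(y_0)$.

Let $\M$ be the set of measurable maps $X\to Y$ that commute with the shift. Let $\C$ be the \emph{finite} set of sliding block codes $X\to\B^{\Z^d}$ with window $C$.

\begin{lemma}\label{lem:ren}
For each $\phi\in\M$ there are $p(\phi)\in F$ and $\Ren\phi\in\M$ such that $S^{p(\phi)}\phi\zeta_1=\zeta_2\circ\Ren\phi$.
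\end{lemma}

\begin{proof}
By \eqref{eq:cover} for $\zeta_2$ with $K=-F$, the sets $\{x:S^p\phi\zeta_1x\in\zeta_2(Y)\}$, $p\in F$, cover almost all of $X$. They are shift-invariant, so one of them has full measure. Let $p(\phi)$ be the first such $p$ in a fixed ordering of $F$. As $\zeta_2:Y\to\zeta_2(Y)$ is a homeomorphism, we may put $\Ren\phi=\zeta_2^{-1}S^{p(\phi)}\phi\zeta_1$. This map commutes with the shift because $\zeta_iS^k=S^{Lk}\zeta_i$.
\end{proof}

Fix $\phi\in\M$ and put $\phi_n=\Ren^n\phi$. By induction,
\begin{equation}\label{eq:iter}
S^{P_n}\phi\zeta_1^n=\zeta_2^n\phi_n,\qquad\text{where } P_n=\sum_{i=0}^{n-1}L^ip(\phi_i)\in F_n .
\end{equation}
Let $\varepsilon_n=\min_{\psi\in\C}D_0(\phi_n,\psi)$.

\begin{lemma}\label{lem:approx}
The sequence $\varepsilon_n$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Since cylinders generate the Borel sets, there is a sliding block code $\chi:X\to\B^{\Z^d}$, of some radius $\ell$, with $D_0(\phi,\chi)<\delta$. Put $u=S^{P_n}\chi\zeta_1^n$. The pattern $u(x)|_{F_n}$ depends only on the letters $x_c$ for which $L^nc+E_n$ meets $P_n+F_n+B(0,\ell)$. Such a $c$ is an integer point within distance $\theta^n\ell$ of the compact set $T_2+T_2-T_1$. So, for all large $n$, every such $c$ lies in $C$, and $u(x)|_{F_n}$ depends only on $x|_C$.

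For these $n$, define $\psi\in\C$ by letting $\psi(x)_0$ be the first letter $b\in\B$ that minimizes $d_n(\zeta_2^n(b),u(x))$. Then $D_n(\zeta_2^n\psi,u)\le D_n(\zeta_2^n\phi_n,u)$. By \eqref{eq:B}, the triangle inequality, \eqref{eq:iter} and \eqref{eq:A},
\[
\eta\,\varepsilon_n\le D_n(\zeta_2^n\phi_n,\zeta_2^n\psi)\le2D_n(\zeta_2^n\phi_n,u)=2D_0(\phi,\chi)<2\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exact}
For all large $n$ we have $\varepsilon_n=0$, that is, $\phi_n\in\C$.
\end{lemma}

\begin{proof}
Choose $\psi_n\in\C$ with $D_0(\phi_n,\psi_n)=\varepsilon_n$, and consider the three maps
\[
u_n=S^{p(\phi_n)}\psi_n\zeta_1,\qquad
v_n=S^{p(\phi_n)}\phi_n\zeta_1=\zeta_2\phi_{n+1},\qquad
w_n=\zeta_2\psi_{n+1}.
\]
By \eqref{eq:A} and \eqref{eq:B}, we have $D_1(u_n,v_n)=\varepsilon_n$ and $D_1(v_n,w_n)\le\varepsilon_{n+1}$. Hence $D_1(u_n,w_n)\to0$. But $F$ and $\C$ are finite, so $D_1(u_n,w_n)$ takes only finitely many values. It is therefore $0$ for all large $n$, and then
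\[
\varepsilon_n=D_1(u_n,v_n)\le D_1(u_n,w_n)+D_1(w_n,v_n)\le\varepsilon_{n+1}.
\]
A nonnegative sequence that is eventually nondecreasing and tends to $0$ is eventually $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exact}, the orbit of $\phi$ under $\Ren$ is finite, hence eventually periodic. If $n$ is a large multiple of the period, then $\psi=\phi_n$ belongs to $\C$ and $\Ren^n\psi=\psi$. Applying \eqref{eq:iter} to $\phi$ and to $\psi$, we find $p\in F_n$ such that
\[
S^{P_n}\phi\zeta_1^n=\zeta_2^n\psi=S^p\psi\zeta_1^n\qquad\text{almost everywhere.}
\]
By \eqref{eq:A}, it follows that $S^{P_n-p}\phi=\psi$ almost everywhere. Since $\psi$ is continuous and $\mu$ has full support, the relations $\psi(x)\in Y$ and $\zeta_2^n\psi(x)=S^p\psi\zeta_1^n(x)$ hold for every $x\in X$. Finally, $\psi$ is onto because $Y$ is minimal.
\end{proof}

\subsection{Homomorphisms}
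For $M\in GL(d,\Z)$, a \emph{homomorphism associated with $M$} is defined like a factor map, with the relation $\phi S^k=S^{Mk}\phi$ in place of commutation. The following is \cite[Theorem 4.13]{Cab} without aperiodicity and with a different radius. The radius stated there can fail already for $M=\id$, by Proposition~\ref{prop:example}.

\begin{corollary}\label{cor:hom}
Let $\zeta_1,\zeta_2$ be as in Theorem~\ref{thm:main}, and let $M\in GL(d,\Z)$ commute with a power of $L$. Every measurable homomorphism $\phi:X_{\zeta_1}\to X_{\zeta_2}$ associated with $M$ agrees almost everywhere, up to a shift, with a continuous homomorphism $\psi$ satisfying property (2). Moreover, $\psi(x)_0$ depends only on the letters $x_c$ with $c\in M^{-1}(T_2+T_2)-T_1$. If $E=F$, this gives the radius $(1+2\|M^{-1}\|)\,\theta\|F\|/(1-\theta)$.
\end{corollary}

\begin{proof}
Passing to powers preserves the subshifts, the digit tiles and reducedness, so we may assume $ML=LM$. Put $\iota(x)_k=x_{M^{-1}k}$, so that $\iota S^k=S^{Mk}\iota$. Then $\iota\zeta_1\iota^{-1}$ is a primitive substitution with matrix $L$, support $ME$, digit tile $MT_1$ and subshift $\iota(X_{\zeta_1})$. Apply Theorem~\ref{thm:main} to the measurable factor map $\phi\iota^{-1}$, and compose the resulting code with $\iota$.
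\end{proof}

\section{On the size of the radius}\label{sec:radius}

We now show that $r_0$ cannot replace $r_1$ in general. The idea is to shear a product support so that addition in base $L$ produces large carries.

\begin{proposition}\label{prop:example}
There are aperiodic primitive reduced substitutions $\zeta_1,\zeta_2$ on $\Z^3$, with the same matrix and support, $\theta=1/\sqrt2$ and $\|F\|=\sqrt{522}$, and a conjugacy $\psi:X_{\zeta_1}\to X_{\zeta_2}$, such that no shift of $\psi$ satisfying property (2) has radius less than $146$.
\end{proposition}

For these values, $r_0=(2+2\sqrt2)\sqrt{522}<111$. The radius stated in \cite[Theorem 4.13]{Cab} for $M=\id$ is $2\theta(2-\theta)\|F\|/(1-\theta)=(2+3\sqrt2)\sqrt{522}<143$. Continuous maps that agree almost everywhere are equal, so the proposition contradicts both bounds.

\subsection{The support and the first substitution}
Put
\[
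\Lambda=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad e=(0,1),\qquad e'=\Lambda e=(1,-1),\qquad G=\{0,e\}.
\]
The matrix $\Lambda/\sqrt2$ is orthogonal and $\Lambda^2=2\,\id$. So the sets
\[
G_n=G+\dots+\Lambda^{n-1}G=\{ae+be':0\le a<2^{\lceil n/2\rceil},\ 0\le b<2^{\lfloor n/2\rfloor}\}
\]
form a F\o lner sequence in $\Z^2$. Let $u=(20,10)$ and $(g_0,g_1,g_2)=(0,u,-u)$. The first coordinate of $\Lambda^iu$ is positive for all $i\ge0$. On $\Z^2\times\Z$, take
\[
L=\begin{pmatrix}\Lambda&0\\0&3\end{pmatrix},\qquad F=\{(f+g_i,i):f\in G,\ i=0,1,2\}.
\]
For $m=\sum m_i3^i\ge0$ written in base $3$, put $H(m)=\sum\Lambda^ig_{m_i}$. Then
\[
F_n=\{(k+H(m),m):k\in G_n,\ 0\le m<3^n\}.
\]
This is a F\o lner sequence. Indeed, its layers are translates of $G_n$, and for each $s$ the offset $H(m+1)-H(m)$ takes finitely many values on $\{m\not\equiv-1 \bmod 3^s\}$.

On the alphabet $\Z/2\Z$, let $\zeta_1(\alpha)_{(f+g_i,i)}$ be $\alpha$ if $f=0$ and $\alpha+1$ if $f=e$. This substitution is primitive and reduced. Write $X=X_{\zeta_1}$. The letter of $\zeta_1^n(0)$ at $(ae+be'+H(m),m)$ is $\tau_a+\tau_b$, where $\tau$ is the Thue--Morse sequence. Hence, for any points $t,t'$ of the two-sided Thue--Morse subshift, every finite pattern of the half-space configuration
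\[
x^{t,t'}_{(ae+be'+H(m),\,m)}=t_a+t'_b\qquad(a,b\in\Z,\ m\ge0)
\]
occurs in $X$.

\begin{claim}\label{cl:aper}
The subshift $X$ is aperiodic.
\end{claim}

\begin{proof}
By minimality, a period $(k,s)$ of a point of $X$, with $s\ge0$, is also a period of $x^{t,t}$. The array $(t_a+t_b)_{a,b}$ has no nonzero period, since a period $(a_0,b_0)$ would make $2a_0$ and $2b_0$ periods of $t$. So $k=H(m+s)-H(m)$ for all $m\ge0$. If $s>0$, taking $m=3^n-1$ gives $k=H(s-1)+\sum_{i\le n}\Lambda^iu$ for all large $n$, which is absurd. Thus $s=0$ and $k=0$.
\end{proof}

\begin{claim}\label{cl:free}
If the first coordinate of $c\in\Z^3$ exceeds $r$, then two points of $X$ agree on $B(0,r)$ and differ at $c$.
\end{claim}

\begin{proof}
Choose Thue--Morse points $t',t''$ that agree on the negative integers and differ at $0$. On $[0,2\cdot3^n)$, the first coordinate of $H$ is smallest at $m^*=3^n-1$. Put $z=(H(m^*),m^*)$. The first coordinate of $ae+be'$ is $b$. So $x^{t,t'}$ and $x^{t,t''}$ differ at $z$, and they agree at every site whose third coordinate lies in $[0,2\cdot3^n)$ and whose first coordinate is less than that of $z$. For large $n$, these sites include all those of $z-c+B(0,r)$. It remains to translate by $c-z$.
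\end{proof}

\subsection{The second substitution}
We use a shifted higher block presentation, a standard device in dimension one (see \cite{CDK,MY}). Let $p=(u,1)\in F$. For $f\in F$, define the carry map $\delta_f:\Z^3\to\Z^3$ by
\[
c+p+f\in L\delta_f(c)+F .
\]
Large balls are stable under all the $\delta_f$, so there is a minimal nonempty finite stable set $W\subseteq\Z^3$. On the alphabet $\B=\{x|_W:x\in X\}$, put
\[
\psi(x)_k=(S^kx)|_W,\qquad \zeta_2(x|_W)_f=(S^{p+f}\zeta_1x)|_W .
\]
The substitution $\zeta_2$ is well defined because $W$ is stable. We have $\zeta_2\psi=S^p\psi\zeta_1$, and hence
\begin{equation}\label{eq:block}
\zeta_2^n\psi=S^{Q_n}\psi\zeta_1^n,\qquad Q_n=p+Lp+\dots+L^{n-1}p .
\end{equation}
In particular, each $\zeta_2^n(b)$ occurs in the minimal subshift $\psi(X)$. As the sets $F_n$ contain large balls, $\zeta_2$ is primitive and $X_{\zeta_2}=\psi(X)$. The map $\psi$ is injective, so it is a conjugacy, and $X_{\zeta_2}$ is aperiodic by Claim~\ref{cl:aper}.

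\begin{claim}
The substitution $\zeta_2$ is reduced.
\end{claim}

\begin{proof}
Let $\Pi$ be the transition matrix of the Markov chain $c\mapsto\delta_f(c)$ on $W$, with $f$ uniform in $F$. It is irreducible because $W$ is minimal, so it has a stationary distribution $\pi>0$. For $f=\sum_{i<n}L^if_i\in F_n$ and $c\in W$, the entry at $c$ of the letter $\zeta_2^n(x|_W)_f$ is $\zeta_1^n(x)_{c+Q_n+f}$. This equals the letter of $x$ at $\delta_{f_{n-1}}\cdots\delta_{f_0}(c)$ plus a constant independent of $x$. So, if $b,b'\in\B$ differ at $c'\in W$, then
\[
d_n(\zeta_2^n(b),\zeta_2^n(b'))\ge\max_{c}\Pi^n(c,c')\ge\sum_c\pi(c)\Pi^n(c,c')=\pi(c').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We first find a distant point of $W$. The map $\delta_0$ acts on the third coordinate by $m\mapsto\lfloor(m+1)/3\rfloor$, so $W$ meets $\Z^2\times\{0\}$. On this plane, $\delta_p(k,0)=(k',0)$ with $\Lambda k'\in k+3u-G$. The point $k^*=(150,60)$ satisfies $\Lambda k^*=k^*+3u$, so
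\[
\|k'-k^*\|\le(\|k-k^*\|+1)/\sqrt2 .
\]
Since $1/(\sqrt2-1)<3$, iterating $\delta_p$ gives a point $c\in W$ whose first coordinate is at least $148$.

Now suppose that $S^j\psi$ satisfies (2), say $S^{q+j}\psi\zeta_1^n=\zeta_2^nS^j\psi$ with $q\in F_n$. Write $j=(j',j_3)$. By \eqref{eq:block} and aperiodicity, $q=Q_n+(L^n-\id)j$. Here $Q_n=(H(m),m)$ with $m=(3^n-1)/2$. The third coordinate of $q$ is $m+2mj_3\in[0,2m]$, so $j_3=0$, and then $(\Lambda^n-\id)j'\in G_n$. Applying $\Lambda^{-n}$ gives
\[
\|j'\|\le\theta^n\|j'\|+\theta+\dots+\theta^n,\qquad\text{whence}\qquad\|j'\|\le\frac{\theta}{1-\theta}<3 .
\]
So the first coordinate of $j+c$ is at least $146$. The letter $(S^j\psi x)_0$ determines $x_{j+c}$. By Claim~\ref{cl:free}, it is not a function of $x|_{B(0,r)}$ for any $r<146$.
\end{proof}

\end{document}
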